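# Direct single-shot readout of silicon vacancies in silicon carbide with a protected spin level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The V2 centre in 4H silicon carbide loses its spin state after about three photons, so its single-shot readout relies on nuclear memories. A recent waveguide device was predicted to reach 98.44% fidelity with one nuclear-assisted repetition. That figure is heralded with 31% success and amounts to 65% when every shot is kept. Here, we determine what the electron spin can achieve alone. Spin–orbit selection rules forbid an intersystem-crossing cycle from $m=+3/2$ to $m=-3/2$ unless the metastable doublet flips its spin, which happens with some probability $\varepsilon\le 1/2$. We prove that the optimal fidelity of pulsed readout at detection efficiency $\eta$ is $1-1/[2(1+4.10\,\eta/\varepsilon)]$. For every $\varepsilon$, ideal pulses give at least 99.3% heralded fidelity with 33.6% success in that device, without a nuclear spin. For $\varepsilon<0.13\,\eta$, they exceed 98.44% with no shot discarded. A simpler scheme in a static tilted field is estimated to reach 90–95% for $\varepsilon\le1\%$, including background counts. The value of $\varepsilon$ has not been measured, and we propose an experiment to determine it.

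## I. Introduction

The V2 silicon vacancy in 4H silicon carbide combines a coherent spin $S=3/2$ with narrow optical lines that survive nanofabrication. Its weak point is spin readout, because intersystem crossing (ISC) competes strongly with fluorescence [1]. Repetitive readout of a nuclear spin avoids this problem [2,3] and has reached 99.99% in 7 ms, using a $^{29}$Si nucleus on one particular axial site [4]. Other routes are cavities [5] and, for divacancies, spin-to-charge conversion [6].

Krumrein *et al.* [7] obtained about 125 kcps from a V2 centre in a waveguide terminated by a photonic crystal reflector. They predicted a fidelity of 98.44% with one nuclear-assisted repetition and identified direct optical readout as the next step. Their figure is conditioned on a detector click, which the bright state produces in 30.9% of the shots (Appendix A).

Several existing ideas bear on this step. Optical pumping with microwave mixing initialises a silicon vacancy into a single sublevel [8]. Level permutations [9] and multilevel encodings [10] improve readout in ions and superconducting circuits. The spin–orbit matrix elements of the vacancy are known [11,12], and spin memory in a quartet–doublet pumping cycle was observed in ruby [13]. To our knowledge, these ideas have not been used to protect a V2 level during readout.

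In this work, we identify such a level and derive the exact optimum of pulsed readout. We then analyse two implementations with finite control fields. All results are analytical and use published rates. As in Ref. [7], the emitter is assumed to be stable in charge and frequency.

## II. Results and Discussion

### A. Model and selection rule

We denote the ground and excited quartet levels by $g_m$ and $e_m$, with a magnetic field along the c-axis. The optical lines A$_1$ ($|m|=1/2$) and A$_2$ ($|m|=3/2$) conserve $m$ and are separated by $\Delta/2\pi=1$ GHz. Each excited level radiates at the rate $\gamma_r=56.05\,\mu\mathrm{s}^{-1}$, and a photon is detected with probability $\eta$. The count rate of Ref. [7] corresponds to $\eta\approx0.06$–$0.17$ (Appendix B).

The level $e_m$ also crosses into two effective metastable doublets, $j=1,2$, at rates $k_{j,|m|}$. Doublet $j$ has lifetime $\tau_j$ and returns to $g_{\pm3/2}$ with total probability $r_j$.

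**Table I.** ISC parameters from Ref. [1]. The lifetime $\tau_2$ depends on the laser power.

| $j$ | $k_{j,1/2}$ ($\mu$s$^{-1}$) | $k_{j,3/2}$ ($\mu$s$^{-1}$) | $r_j$ | $\tau_j$ ($\mu$s) |
|---|---|---|---|---|
| 1 | 90.50 | 7.658 | 0.195 | 0.202 |
| 2 | 17.62 | 24.38 | 0.5 | 0.74–2.96 |

The levels $e_{\pm3/2}$ thus have the ISC rate $k=32.04\,\mu\mathrm{s}^{-1}$ and the total decay rate $\Gamma=88.09\,\mu\mathrm{s}^{-1}$. We also need

$$K=\sum_j r_jk_{j,3/2}=13.68\,\mu\mathrm{s}^{-1},\qquad K'=\sum_j r_jk_{j,1/2}=26.45\,\mu\mathrm{s}^{-1}.\tag{1}$$

Conventional A$_2$ readout ends when the spin reaches $g_{\pm1/2}$. On average it yields $N_0=\gamma_r/(k-K)=3.05$ photons.

The spin–orbit operator is a vector in spin space, and phonons do not act on the spin. By the Wigner–Eckart theorem, the first-order amplitude between a quartet level $m$ and a doublet spin $s=\pm1/2$ is proportional to

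$$\langle \tfrac32,m;\,1,s-m\,|\,\tfrac12,s\rangle .$$

This coefficient vanishes for $|m-s|>1$. Hence $m=+3/2$ couples only to $\uparrow$, and $m=-3/2$ only to $\downarrow$. The squared coefficients for $\frac32\leftrightarrow\,\uparrow$ and $-\frac12\leftrightarrow\,\uparrow$ are in the ratio 3:1. With axial and time-reversal symmetry, a doublet with spin $\uparrow$ therefore returns to $m=\frac32,\frac12,-\frac12,-\frac32$ with the probabilities

$$\left(r_j,\;1-\tfrac43r_j,\;\tfrac13r_j,\;0\right).\tag{2}$$

The order is reversed for $\downarrow$.

We let the doublet spin flip with probability $\varepsilon\le1/2$ between entry and return. Its transverse components are averaged out by precession during the random dwell time. The total return probability to $g_{\pm3/2}$ is $r_j$ for either spin, so the data of Ref. [1], which resolve only $|m|$, leave $\varepsilon$ undetermined. Complete loss of the sign corresponds to $\varepsilon=1/2$.

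By Eq. (2), population in $e_{+3/2}$ reaches $g_{-3/2}$ at the rate $\varepsilon K$. We call $g_{-3/2}$ the protected level.

### B. Optimal readout

A *pulsed protocol* consists of finitely many rounds. Each round applies arbitrary laser and microwave fields, which may depend on all earlier clicks, and then waits until the centre is back in its ground state. Population that has crossed into a doublet is not re-excited within the same round. This describes optical sequences that are short compared with $\tau_1$.

Two equally likely, orthogonal spin states are to be identified from the clicks. The fidelity $F$ is the probability of a correct assignment with no shot discarded.

**Result.** *In the model of Sec. II A, without background counts, the supremum of $F$ over all pulsed protocols is*

$$F_*=1-\frac{1}{2(1+\eta N_*)},\qquad N_*=\frac{\gamma_r}{\varepsilon K}=\frac{4.10}{\varepsilon}.\tag{3}$$

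*Attainability.* Map one state to $g_{-3/2}$ and the other, the bright state, to any remaining level. Each round starts with a uniformly random permutation of the three unprotected levels. It continues with three ideal, instantaneous pulses:

1. an optical $\pi/2$ pulse $R$ on A$_2$;
2. a microwave $2\pi$ rotation on $g_{-3/2}\leftrightarrow g_{-1/2}$;
3. a second pulse $R$.

In the subspace $\{g_{-3/2},e_{-3/2}\}$, the microwave pulse acts as $Z=\mathrm{diag}(-1,1)$. Since $ZRZ=R^{-1}$, we have $RZR=Z$, and the protected level ends up unexcited. For $m=+3/2$, the sequence is the $\pi$ pulse $R^2$. Thus only $e_{+3/2}$ is populated.

In each round, the bright state clicks with probability $\eta\gamma_r/3\Gamma$ and is lost to the protected level with probability $\varepsilon K/3\Gamma$. Its click probability after $n$ rounds is

$$P_n=\frac{\eta\gamma_r}{\eta\gamma_r+\varepsilon K}\left[1-\left(1-\frac{\eta\gamma_r+\varepsilon K}{3\Gamma}\right)^{n}\right].\tag{4}$$

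The protected state never clicks. Therefore $F=(1+P_n)/2$, which tends to $F_*$.

*Upper bound.* The idea is a minorisation argument, familiar from Markov chains: every attempt to produce a photon also feeds all four ground levels. The case $\varepsilon=0$ is trivial, so let $\varepsilon>0$.

Consider one round acting on a positive ground-state operator $A$. Let $T(A)$ be the time-integrated excited-state population before the first click or crossing. The click probability is $c_A=\eta\gamma_rT(A)$. Let $T_j(A)$ be the probability of crossing into doublet $j$ without a click. Since $K'>K$,

$$\sum_j r_jT_j(A)\ge K\,T(A).$$

On return, each doublet spin has probability at least $\varepsilon$. By Eq. (2) and $r_j\le1/2$, the returned state is at least

$$\varepsilon\,\mathrm{diag}(r_j,\,1-r_j,\,1-r_j,\,r_j)\ge\varepsilon r_j\mathbb 1 .$$

Later microwave pulses leave $\mathbb 1$ unchanged. The unnormalised state $A'$ after a round without a click thus obeys

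$$A'\ge\kappa\,c_A\,\mathbb 1,\qquad \operatorname{tr}A'=\operatorname{tr}A-c_A,\qquad \kappa=\frac1{\eta N_*}.\tag{5}$$

For a given protocol, let $P_A(y)$ be the weight of the click record $y$. It is linear in $A$. Define

$$O(A,B)=\sum_y\min\{P_A(y),P_B(y)\},$$

where the sum includes integration over click times. For normalised states, the smallest error probability is $O/2$. Moreover,

$$O(A+X,B+X)=O(A,B)+\operatorname{tr}X\qquad\text{for }X\ge0 .$$

Write $a=\operatorname{tr}A$, $b=\operatorname{tr}B$ and $w=\kappa/(1+\kappa)$. We show by induction on the number of rounds that

$$O(A,B)\ge w\min(a,b).\tag{6}$$

With no rounds, $O=\min(a,b)$. Otherwise, drop all records with a click in the first round. This gives $O(A,B)\ge O(A',B')$, where the right side refers to the remaining protocol. Denote the new traces by $a'$ and $b'$, and assume $c_A\ge c_B$ without loss of generality. Equation (5) gives $b'\ge\kappa(b-b')$, so $b'\ge wb$.

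We may take $b>0$. Set $t=\min(\kappa c_A,b')$ and $X=(t/b')B'$. Then $X\le B'$ and $X\le t\mathbb 1\le A'$. The induction hypothesis, applied to $A'-X$ and $B'-X$, yields

$$O(A,B)\ge t+w\,[\min(a',b')-t].$$

If $t=b'$, the right side is at least $b'\ge wb$. If $t=\kappa c_A$, then $(1-w)t=wc_A$, and the right side equals $w[c_A+\min(a',b')]\ge w\min(a,b)$. This proves Eq. (6). Since $w=1/(1+\eta N_*)$, Eq. (3) follows. ∎

Equation (3) has three consequences.

First, even $\varepsilon=1/2$ gives $N_*=8.19$, which is 2.68 times the conventional yield. Two conventional readouts linked by a perfect nuclear memory click with probability $1-(1+\eta N_0)^{-2}$. The direct optimum is higher for all $\eta<0.22$.

Second, for $\varepsilon=1/2$, no pulsed protocol exceeds 94.6%, even with perfect collection. A better reflector that leaves $\gamma_r$ unchanged cannot then deliver high-fidelity direct readout.

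Third, the deterministic optimum exceeds 98.44% exactly when $\varepsilon<0.132\,\eta$. For the device of Ref. [7], this threshold lies between 0.8% and 2.2%.

We can also compare heralded fidelities. We take $\eta=0.066$, at which the two-readout formula reproduces the 31% success of Ref. [7], and their background of 490 cps. We use 80 rounds and open the detector for 60 ns after each excitation, which captures 99.5% of the fluorescence. In the worst case, $\varepsilon=1/2$, Eq. (4) gives a success probability of 33.6%. The background click probability is $2.35\times10^{-3}$, so the heralded fidelity is 99.3%. With ideal control, both figures of Ref. [7] are thus improved for every $\varepsilon$, without a nuclear spin.

### C. Readout in an aligned field

The optimal sequence needs a microwave gate much shorter than the 11 ns excited-state lifetime. Most of the gain that is independent of $\varepsilon$ survives with slower gates.

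The dark state is kept in $g_{-1/2}$ during an A$_2$ pulse of length $t_p$. After a delay $t_0$, it is swapped into $g_{-3/2}$ within a time $t_g$. Once the doublets have emptied, it is swapped back, and the other three levels are randomly permuted. The levels $e_{\pm3/2}$ are then equally populated on average, so the doublets are unpolarised for any $\varepsilon$.

Per unit time spent in the excited state, bright population merges with the dark state at a rate

$$K_{\rm eff}\le\frac K2+k_{1,3/2}\left(\tfrac12-r_1\right)\left(1-e^{-(t_p+t_0+t_g)/\tau_1}\right)+\frac{\gamma_r}{2}e^{-\Gamma t_0}.\tag{7}$$

The first term is the return into $g_{-3/2}$. The second bounds returns from doublet 1 before the swap is complete, for which the overlap is at most $(1-r_1)/2$ instead of $r_1/2$. Doublet 2 feeds all four levels equally and needs no correction. The third term bounds radiative decay from $e_{-3/2}$ after the swap has begun.

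For $t_p=t_g=20$ ns and $t_0=60$ ns, we find $K_{\rm eff}\le7.90\,\mu\mathrm{s}^{-1}$. The yield $\gamma_r/K_{\rm eff}$ is then at least 7.09 photons, or 86% of the optimum for $\varepsilon=1/2$. Gate errors and off-resonant A$_1$ excitation are not included.

### D. Readout in a tilted field

To benefit from a small $\varepsilon$, we must excite $e_{+3/2}$ without exciting $e_{-3/2}$. A static field tilted by a small angle $\theta$ achieves this through spin mixing near the excited-state level anticrossing [14]. This subsection is a leading-order calculation for lifetime-limited lines.

We quantise along the field and write the excited-state spin Hamiltonian as $-\omega S_z+\frac\Delta2(\mathbf c\cdot\mathbf S)^2$. The 70 MHz ground-state splitting serves only to resolve the microwave transitions. To first order,

$$(\mathbf c\cdot\mathbf S)^2=S_z^2+\theta(S_zS_x+S_xS_z).$$

The second term couples $e_{3/2}$ to $e_{1/2}$ with strength $V=\sqrt3\,\Delta\theta/2$. It does not couple positive to negative $m$. With $\delta=\omega-\Delta>0$, the relevant eigenstate is

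$$\tilde e\approx e_{3/2}-\alpha\,e_{1/2},\qquad \alpha=V/\delta .$$

The line $g_{1/2}\to\tilde e$ lies $\delta$ below A$_1$ and $\omega$ below A$_2$, so it can be driven separately.

We drive this line with weak pulses that are long compared with $1/\Gamma$. Between pulses, once the doublets are empty, we randomly permute the three unprotected levels. The protected level is never moved. For a bare optical Rabi frequency $\Omega$, the excited populations are

- $p=\alpha^2\Omega^2/\Gamma^2$ in $\tilde e$, starting from $g_{1/2}$;
- $\Omega^2/4\delta^2$ in $e_{\pm1/2}$, starting from $g_{\pm1/2}$;
- $\Omega^2/4\omega^2$ in $e_{\pm3/2}$, starting from $g_{\pm3/2}$.

The bright state therefore clicks at the rate $\mu=\eta\gamma_rp/3$.

By the 3:1 rule, $\tilde e$ creates a $\downarrow$ doublet with relative weight $\alpha^2/3$. The two off-resonant $e_{\pm1/2}$ populations together feed the protected level with the rate constant $K'$. In units of $\mu$, the loss rate of the bright state is

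$$\ell=\frac{1}{\eta\gamma_r}\left[K\left(\varepsilon+\frac{\alpha^2}{3}\right)+\frac{K'\Gamma^2}{4V^2}\right].\tag{8}$$

The protected state can be misread through an off-resonant photon, an escape by ISC or a background count. In the same units, the total rate of these events is

$$f=\frac{3\Gamma^2}{4\alpha^2\omega^2}\left[1+\frac{k-(1-\varepsilon)K}{\eta\gamma_r}\right]+\frac{3b_0}{\alpha^2}.\tag{9}$$

Here, $b_0\approx1.8\times10^{-4}$ is the background-to-signal ratio for weak A$_2$ excitation (Appendix C).

We assign the bright state if any click occurs within a total illumination time $x/\mu$. The bright state stays silent with probability at most $\ell/(1+\ell)+e^{-x}$. The protected state clicks with probability at most $fx$. Choosing $x=\ln(1/f)$ gives, within this rate model,

$$F\ge1-\frac12\left[\frac{\ell}{1+\ell}+f\left(1+\ln\frac1f\right)\right].\tag{10}$$

We evaluate this for $\theta=0.2$ and $\omega/2\pi=1.8$ GHz (64 mT), so that $\alpha^2=0.047$. For $\varepsilon=0$ and $\eta=0.06$, we obtain $\ell=0.076$, $f=0.018$ and $F\approx92\%$. For $\eta=0.17$, the fidelity is about 95%, or 98% without background.

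In this geometry, $\varepsilon$ refers to the field axis. Suppose that spin–orbit coupling instead pins the doublet spin to the c-axis. The state $\tilde e$ points at an angle $\varphi=2\alpha/\sqrt3$ from the field and $\theta+\varphi$ from the c-axis. Projecting first onto the c-axis and then onto the field gives a $\downarrow$ probability of $[(\theta+\varphi)^2+\theta^2]/4$ instead of $\varphi^2/4$. This adds $\theta(\theta+\varphi)/2=0.045$ to $\varepsilon$.

Terms omitted from Eqs. (8) and (9) are of relative order $(\theta+\varphi)^2\approx0.2$. The tilted-field fidelities are therefore estimates, with an expected uncertainty of one or two percentage points.

### E. Comparison and limitations

Table II compares the protocols at equal detection efficiency.

**Table II.** Fidelity with every shot kept. Only the last three rows include background and off-resonant excitation.

| Protocol | $\eta=0.06$ | $\eta=0.17$ |
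|---|---|---|
| Conventional A$_2$ readout | 57.7% | 67.1% |
| One nuclear repetition, as in Ref. [7] | 64.3% | 78.3% |
| Aligned field, Eq. (7), any $\varepsilon$ | 64.9% | 77.3% |
| Optimum, $\varepsilon=1/2$ | 66.5% | 79.1% |
| Optimum, $\varepsilon=0.1$ | 85.5% | 93.7% |
| Optimum, $\varepsilon=0.01$ | 98.0% | 99.3% |
| Optimum, $\varepsilon=0.001$ | 99.80% | 99.93% |
| Tilted field, $\varepsilon=0$ | ≈92% | ≈95% |
| Tilted field, $\varepsilon=0.01$ | ≈90% | ≈94% |
| Tilted field, $\varepsilon=0.045$ | ≈85% | ≈92% |

The large gains depend on $\varepsilon$, which we cannot predict. A small value is plausible, because axial spin–orbit coupling and orbital relaxation both conserve $S_z$. In the doublet of the neutral nitrogen-vacancy centre, for example, the spin outlives the orbital state by many orders of magnitude [15]. However, Ref. [12] finds a high-lying vacancy doublet with mixed spin states, and Ref. [16] allows for strong doublet mixing in the V1 centre. Optical deshelving [1] and strain [17] may also raise $\varepsilon$ or change the rates in Table I.

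A short experiment would settle the question. Prepare $g_{+3/2}$, excite it once on A$_2$, wait for the doublets to empty, and measure the population of $g_{-3/2}$. The predicted increase is

$$\varepsilon K/\Gamma=0.155\,\varepsilon ,$$

which is 7.8% if the sign is lost. No sign-selective excitation is needed, since $g_{-3/2}$ starts empty.

The upper bound in Eq. (3) is proved for pulsed protocols only. Our finite-field schemes do not reach 98.44% deterministically, and they are not optimised for speed. Where a suitable nucleus is present, the nuclear readout of Ref. [4] remains more accurate. The protocols given here apply to centres without one.

## III. Conclusion

We have derived the optimal pulsed readout of the V2 electron spin and a sequence that attains it. For any doublet spin relaxation, it raises the photon yield by a factor of at least 2.68. With ideal control, it outperforms the nuclear-assisted prediction for the reflector-terminated waveguide in both heralded fidelity and success probability. If the doublets retain their spin, a selection rule protects one ground level and the yield grows as $1/\varepsilon$. A tilted field is then estimated to allow deterministic readout at 90–95% at the demonstrated count rate, without a cavity or nuclear memory. Measuring $\varepsilon$ will show which regime the V2 centre is in.

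## Appendix A: Reference fidelity

Reference [7] uses bright and dark count rates of 105 kcps and 490 cps in a 10 $\mu$s window. The bright time is weighted by $0.768\,e^{-t/0.48\,\mu\mathrm s}+0.232\,e^{-t/3.15\,\mu\mathrm s}$. After normalisation, one bright readout is silent with probability 0.831, and two are silent with probability 0.691. The dark state clicks with probability 0.0049.

This reproduces their discarded fraction and their fidelity, $0.309/(0.309+0.0049)=98.44\%$. Keeping all shots gives $(0.309+0.995)/2=65.2\%$.

## Appendix B: Detection efficiency

With both lines driven, a crossing changes $|m|$ from 1/2 to 3/2 with probability 0.245, and from 3/2 to 1/2 with probability 0.573. In the steady state, 70.1% of the crossings therefore start from $|m|=1/2$. Per crossing, the centre spends 15.8 ns in the excited state, emits 0.887 photons and enters doublet 2 with probability 0.342.

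At saturation, it spends the same time in the ground state as in the excited state. The mean cycle time is thus $0.164\,\mu\mathrm s+0.342\,\tau_2$. For $\tau_2=0.74$–$2.96\,\mu$s, the emission rate is $(2.12$–$0.75)\times10^6\,\mathrm s^{-1}$. The saturation count rate of 124.3 kcps [7] then gives $\eta\approx0.06$–$0.17$. A shorter $\tau_2$ would lower this estimate.

## Appendix C: Background

The count rate of 105 kcps at 8 nW [7] implies a saturation power of 1.47 nW, and hence a low-power slope of 84.6 kcps/nW.

For two equal weak tones, Table I gives ground-state populations of 0.706 in $|m|=1/2$ and 0.294 in $|m|=3/2$. The levels $e_{\pm1/2}$ decay at $164.2\,\mu\mathrm s^{-1}$. Putting all power into A$_2$ and all population into $|m|=3/2$ raises the signal by

$$\frac{2}{0.294+0.706\,(88.09/164.2)^2}=4.0 ,$$

to about 340 kcps/nW. Attributing the entire background to the laser gives 61 cps/nW, so $b_0\approx1.8\times10^{-4}$.
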